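\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\nto}{\nrightarrow}
\newcommand{\down}{{\downarrow}}

\title{Density of the homomorphism order of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We settle the density problem for planar graphs: apart from $K_1<K_2$, the homomorphism order of planar graphs has no gap. In fact, each of its other intervals contains a copy of every countable poset, and the same is true for $K_t$-minor-free graphs for all $t\geq 5$. The proof splits a vertex of the upper graph through a face, and uses the resulting pieces to prescribe non-adjacency in the lower graph without leaving the plane. We then show that the only finite maximal antichains of planar graphs are $\{K_1\}$, $\{K_2\}$, $\{K_3\}$ and $\{K_4\}$, the last two being given by Gr\"otzsch's theorem and the Four Colour Theorem. Finally, we show that the sphere is the only closed surface whose graphs are densely ordered above $K_2$.
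\end{abstract}

\tableofcontents

\section{Introduction}

A homomorphism between graphs is a mapping of vertices that sends edges to edges. Comparing graphs by the existence of such a mapping yields the homomorphism order, for which~\cite{HN04} is the standard reference. This order is universal, meaning that every countable poset embeds in it~\cite{Hed69}. It is also dense: its only gap is $K_1<K_2$~\cite{Wel82}. Fiala, Hubi\v{c}ka, Long and Ne\v{s}et\v{r}il~\cite{FHLN17} combined the two statements into the \emph{fractal property}, which says that every interval other than this gap is itself universal.

The classical colouring theorems are statements about the restriction of this order to planar graphs. The Four Colour Theorem says that $K_4$ is the maximum, and Gr\"otzsch's theorem says that $K_3$ is comparable with every planar graph. The study of such restricted orders goes back to Ne\v{s}et\v{r}il (see~\cite{Nes99,NO05}), and the basic question is the \emph{density problem}: given planar graphs $G<H$, other than $K_1<K_2$, is there a planar graph strictly between them? The standard proofs of density for all graphs pass through graphs of large odd girth and large chromatic number, and do not preserve planarity. In~\cite[Section~4]{FHLN17} the fractal property of planar graphs is related to a strong form of this problem, but neither is established for planar graphs.

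To our knowledge, only particular parts of the planar order have been understood. The order is universal~\cite{HuN05}, and Ne\v{s}et\v{r}il and Nigussie~\cite{NN05} showed that so are the series-parallel graphs of any given attainable circular chromatic number other than $2$, $5/2$ and $3$. Closest to our work is the theorem that, for $k\geq2$, the planar graphs of odd girth at least $2k+1$ have no maximum; see Naserasr~\cite[Theorem~3.37]{Nas03}, its strengthening by Naserasr, Sen and Sun~\cite{NSS15}, and the account in~\cite{BFN16}. This is the statement that one needs when the upper graph $H$ is an odd cycle.

There were reasons to expect gaps. For each connected graph $H$, the planar graphs that receive no homomorphism from $H$ have an upper bound that receives none either~\cite{NO06}; a single non-bipartite planar $H$ for which this bound could be taken planar would produce a gap. Moreover, Garijo, Goodall and Vena~\cite{GGV23} introduced homomorphisms between embedded graphs (maps), and found that the resulting order has no dense interval at all. For instance, consecutive odd cycles form a gap among plane maps.

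We show that planar graphs nevertheless have the fractal property, and are in particular densely ordered (Theorem~\ref{thm:main}). The proof applies equally to $K_t$-minor-free graphs, for each $t\geq5$. We then turn to the finite sets that are comparable with every member of a class, which Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO05} studied under the name of \emph{cuts}, and determine all finite maximal antichains of planar graphs (Theorem~\ref{thm:antichains}). It turns out that $K_3$ and $K_4$ are, up to equivalence, the only non-bipartite planar graphs comparable with all planar graphs.

Our construction has a parallel in~\cite{GGV23}, where vertices are glued and split through a face, so that the surface is preserved. There, gluing is used to define homomorphisms; we use splitting to obstruct them. If a vertex of a plane graph $H$ is split in this way, then its two halves share a face, and so the split graph can be laid along a curve in the plane as if it were an edge. It still maps to $H$, by gluing the halves together. In a graph that receives no homomorphism from $H$, on the other hand, the halves can never be glued. This lets us prescribe both adjacency and non-adjacency along the edges of a plane graph, and such prescriptions can be arranged so that no planar graph of a given size satisfies them.

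Three ingredients are borrowed. Replacing edges by a fixed graph is the indicator construction of Hedrl\'in and Pultr (see~\cite{HN04}). Ruling out a planar bound by forcing large degrees is the strategy of~\cite{Nas03,NSS15}. Representing a countable poset by finite sets of words or integers follows~\cite{HuN05,FHLN17}.

Section~\ref{sec:prelim} fixes notation and collects what we need about degrees and colourings. Section~\ref{sec:patterns} introduces \emph{patterns}, which record prescriptions of adjacency and non-adjacency: in Section~\ref{sec:splitting} we turn patterns into graphs lying strictly below $H$, and in Section~\ref{sec:fans} we build the patterns that force large degrees. Section~\ref{sec:poset} draws the consequences for intervals (Sections~\ref{sec:pairs} and~\ref{sec:intervals}), for antichains (Section~\ref{sec:antichains}) and for other surfaces (Section~\ref{sec:surfaces}).

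\section{Graphs and cores}\label{sec:prelim}

Graphs are finite, simple and non-empty. We write $G\to H$ if there is a homomorphism from $G$ to $H$, and $G<H$ if moreover $H\nto G$. Two graphs are \emph{equivalent} if each maps to the other; statements about the order are understood up to equivalence. A pair $G<H$ is a \emph{gap} in a class if no member $X$ of the class satisfies $G<X<H$. Disjoint unions are written as sums.

A \emph{core} is a graph all of whose endomorphisms are automorphisms. Every graph is equivalent to a subgraph that is a core, which is unique up to isomorphism, and is connected if the graph is~\cite{HN04}. The components of a core are pairwise incomparable cores. A connected graph maps to a sum if and only if it maps to one of the summands. A bipartite graph is equivalent to $K_1$ or $K_2$, and so is comparable with every graph.

\paragraph{Planar and minor-free graphs.}
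Let $\cP$ be the class of planar graphs and $\cM_t$ the class of graphs with no $K_t$ minor. Throughout, $\cC$ stands for $\cP$ or for $\cM_t$ with $t\geq5$, and we put
\[
s=\begin{cases}1&\text{if }\cC=\cP,\\ t-4&\text{if }\cC=\cM_t.\end{cases}
\]
The reader interested only in planar graphs may take $s=1$ everywhere. The following closure properties are standard.

\begin{observation}\label{obs:closure}
The class $\cC$ is closed under taking subgraphs and sums, and under pasting two of its members together along a vertex or along an edge. It contains every graph that can be made planar by deleting $s-1$ vertices.
\end{observation}

We use the following theorem, due to Gr\"otzsch~\cite{Gro59} for planar graphs and to Naserasr, Nigussie and \v{S}krekovski~\cite{NNS09} in general.

\begin{theorem}\label{thm:grotzsch}
Every triangle-free graph with no $K_5$ minor is $3$-colourable.
\end{theorem}

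We also need some bounds on the minimum degree. They are not new, but we derive them in the form required.

\begin{lemma}\label{lem:degree}
Let $D\in\cC$.
\begin{enumerate}[label=(\roman*)]
\item If $s=1$, then $D$ has a vertex of degree less than $6$, and one of degree less than $4$ if $D$ is triangle-free.
\item If $s\geq2$, then $D$ has a vertex of degree less than $2^{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For planar graphs this follows from Euler's formula. For $\cM_5$ we use Wagner's theorem~\cite{Wag37}: an edge-maximal graph with no $K_5$ minor and $n\geq4$ vertices is obtained from plane triangulations and copies of a certain cubic graph by pasting along triangles and edges. In particular, it has at most $3n-6$ edges, which gives the first claim.

Suppose that $D$ is triangle-free with minimum degree at least $4$, and extend it to an edge-maximal graph. A leaf of the tree of pastings gives a piece $M$ and a clique $S$ of $M$, with $0\leq|S|\leq3$, such that $V(M)\setminus S$ is non-empty and its vertices have all their neighbours in $M$. Then $M$ is not cubic, so it is a triangulation. If $S$ is a separating triangle of $M$, we keep only one of its sides; thus $S$ lies on a face.

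Take two copies of the subgraph of $D$ induced by $V(M)$, identify them along $S$, delete the edges inside $S$, and discard isolated vertices. The result is planar and triangle-free. Its vertices in $S$ have degree at least $2$, and the others have degree at least $4$. If it has $n$ vertices, it therefore has at least $2n-3$ edges, contrary to Euler's formula.

(ii) For $s=2$ this follows from Mader's theorem~\cite{Mad68} that a graph with $n\geq5$ vertices and no $K_6$ minor has at most $4n-10$ edges. Let $s\geq3$, and suppose that $D$ has minimum degree at least $2^{s+1}$. Take a minimal minor $D'$ of $D$ with $|E(D')|\geq2^s|V(D')|$. It has no isolated vertex, and each of its edges lies in at least $2^s$ triangles, as otherwise that edge could be contracted. The neighbourhood of any vertex of $D'$ thus induces a graph of minimum degree at least $2^s$, which by induction has a $K_{s+3}$ minor. Hence $D$ has a $K_{s+4}$ minor, a contradiction.
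\end{proof}

\section{Patterns}\label{sec:patterns}

\begin{definition}\label{def:pattern}
A \emph{pattern} is a graph $F$ each of whose edges is declared either \emph{solid} or \emph{dashed}. A \emph{realization} of $F$ in a graph $D$ is a mapping $\varphi:V(F)\to V(D)$ such that $\varphi(x)\varphi(y)$ is an edge of $D$ whenever $xy$ is solid, and is not an edge of $D$ whenever $xy$ is dashed.
\end{definition}

The ends of a dashed edge are allowed to have the same image. Connectedness, colourings and membership of $\cC$ refer to the whole graph $F$, with both kinds of edges. To join two vertices $x,y$ by a \emph{link} is to add a new vertex $z$, a solid edge $xz$ and a dashed edge $zy$. Every realization then has $\varphi(x)\neq\varphi(y)$, because $\varphi(z)$ is adjacent to the first of these vertices and not to the second.

\subsection{Vertex splitting}\label{sec:splitting}

Let $uv$ be an edge on a cycle of a plane graph $H$. Split $v$ into two vertices, one keeping only the edge to $u$ and the other keeping the remaining edges. This merges the two faces incident with $uv$, and gluing the two halves through the merged face restores $H$, in the sense of~\cite{GGV23}. The split graph behaves like a link: it consists of one edge, which plays the solid part, followed by a copy of $H-uv$, which plays the dashed part. We now make this substitution in an arbitrary pattern.

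\begin{definition}\label{def:substitution}
A \emph{frame} of a connected core $H$ is a clique $T$ with two or three vertices such that some component of $H-T$ has at least two neighbours in $T$.

Let $F$ be a pattern with a proper colouring $c:V(F)\to T$. The graph $F*H$ is obtained from $F$ by deleting each dashed edge $xy$, and adding in its place a new copy of $H-c(x)c(y)$ in which $c(x)$ is identified with $x$ and $c(y)$ with $y$. The other vertices of this copy are called \emph{inner}.
\end{definition}

The colouring is suppressed from the notation, since any proper colouring will serve. Note that two vertices of $F$ are adjacent in $F*H$ if and only if they are joined by a solid edge.

\begin{lemma}\label{lem:substitution}
Let $H$, $T$ and $F$ be as in Definition~\ref{def:substitution}.
\begin{enumerate}[label=(\roman*)]
\item If $F$ is connected, then so is $F*H$. If $F,H\in\cC$, then $F*H\in\cC$.
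\item If $H\nto D$, then every homomorphism $F*H\to D$ restricts to a realization of $F$ in $D$.
\item $F*H<H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every edge inside $T$ lies on a cycle of $H$, so the copies are connected. The graph $F*H$ arises by pasting a copy of $H$ along each dashed edge and then deleting that edge, so Observation~\ref{obs:closure} applies.

(ii) Solid edges are edges of $F*H$. If the ends of a dashed edge were sent to adjacent vertices, then the restriction of the homomorphism to the copy on that edge would be a homomorphism $H\to D$.

(iii) The colouring $c$, together with the natural mapping on each copy, defines a homomorphism $\pi:F*H\to H$. Suppose that there is a homomorphism $\psi:H\to F*H$. As $H$ is a core, $\pi\psi$ is an automorphism; replacing $\psi$ by $\psi(\pi\psi)^{-1}$, we may assume that $\pi\psi$ is the identity.

We first show that $\psi(T)\subseteq V(F)$. If $|T|=2$, this holds because $\pi$ sends no inner vertex into $T$. Let $|T|=3$, and suppose that the triangle $\psi(T)$ contains an inner vertex of the copy on $xy$. All neighbours of an inner vertex lie in its own copy, so the whole triangle does. Since $\pi$ is injective on this copy and maps the triangle onto $T$, the triangle contains both $x$ and $y$. But $x$ and $y$ are not adjacent in $F*H$.

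Now let $B$ be a component of $H-T$ with distinct neighbours $u,v\in T$. Since $\pi(V(F))\subseteq T$, the set $\psi(B)$ consists of inner vertices. As $B$ is connected, these belong to a single copy, say the one on the dashed edge $xy$. The distinct vertices $\psi(u)$ and $\psi(v)$ of $F$ both have a neighbour in $\psi(B)$, and so they are $x$ and $y$. This is impossible, as $u$ and $v$ are adjacent.
\end{proof}

\subsection{Fans}\label{sec:fans}

We next construct a pattern that forces many distinct neighbours on one vertex. Fix $p\in\{2,3\}$ and put $d=p\,2^s$.

\begin{definition}\label{def:fan}
Take vertices $r$, $a_1,\dots,a_d$ and $w_1,\dots,w_s$. Divide the sequence $a_1,\dots,a_d$ into $2^s$ \emph{runs} of $p$ consecutive terms, and index the runs by the subsets of $\{1,\dots,s\}$. The \emph{fan} $Q$ is the pattern obtained as follows.
\begin{enumerate}[label=(\alph*)]
\item Join $r$ to each $a_i$ by a solid edge.
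\item Join $w_j$ to each vertex of the run indexed by $I$, by a solid edge if $j\in I$ and by a dashed edge otherwise.
\item If $p=2$, join the two vertices of each run by a link. If $p=3$, then for each run $a,a',a''$ add a solid edge $aa'$, a dashed edge $a'a''$, and a link between $a'$ and $a''$.
\item For $1\leq i<d$, add a vertex $b_i$, join it to $a_i$ and $a_{i+1}$ by solid edges, and join it to $r$ by a link.
\end{enumerate}
We call $r$ the \emph{root}, the vertices $a_i$ the \emph{tips}, and the edges $ra_i$ the \emph{rays} of $Q$.
\end{definition}

Figure~\ref{fig:fan} shows the smallest fan.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9,
 v/.style={circle,fill=black,inner sep=0pt,minimum size=5pt},
 z/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4pt}]
\node[v,label=below:{$r$}] (r) at (0,-2.6) {};
\node[v,label=above:{$w_1$}] (w) at (0,1.8) {};
\node[v,label=left:{$a_1$}] (a1) at (-4.5,0) {};
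\node[v,label=above left:{$a_2$}] (a2) at (-1.5,0) {};
\node[v,label=above right:{$a_3$}] (a3) at (1.5,0) {};
\node[v,label=right:{$a_4$}] (a4) at (4.5,0) {};
\node[v] (b1) at (-2.2,-0.7) {};
\node[v] (b2) at (0,-0.7) {};
\node[v] (b3) at (2.2,-0.7) {};
\node[z] (z1) at (-1.43,-1.36) {};
\node[z] (z2) at (0,-1.4) {};
\node[z] (z3) at (1.43,-1.36) {};
\node[z] (y1) at (-3,0) {};
\node[z] (y2) at (3,0) {};
\draw (r)--(a1) (r)--(a2) (r)--(a3) (r)--(a4) (w)--(a1) (w)--(a2);
\draw (a1)--(b1)--(a2)--(b2)--(a3)--(b3)--(a4);
\draw (b1)--(z1) (b2)--(z2) (b3)--(z3) (a1)--(y1) (a3)--(y2);
\draw[dashed] (w)--(a3) (w)--(a4) (y1)--(a2) (y2)--(a4);
\draw[dashed] (z1)--(r) (z2)--(r) (z3)--(r);
\end{tikzpicture}
\caption{\small The fan for $p=2$ and $s=1$. The white vertices are the middle vertices of links, and the unlabelled black vertices are $b_1,b_2,b_3$.}\label{fig:fan}
\end{figure}

\begin{lemma}\label{lem:fan}
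The fan $Q$ is connected and $p$-colourable, and belongs to $\cC$. Every realization of $Q$ in a graph $D$ sends the tips to $d$ distinct vertices, and sends all the rays into one block of $D$.
\end{lemma}

\begin{proof}
Connectedness is clear. Give colour $0$ to $r$, to the vertices $w_j$ and $b_i$, and to the middle vertices of the links in (c). Give colour $1$ to the middle vertices of the links in (d). Colour each run $1,1$ if $p=2$, and $1,2,1$ if $p=3$. This colouring is proper.

Draw the tips in order on a horizontal line, with $r$ below and $w_1$ above. In the face bounded by $ra_iw_1a_{i+1}$, draw whatever (c) adds between $a_i$ and $a_{i+1}$ on or above the line, and draw $b_i$ and its link below the line. This is a plane drawing of $Q-\{w_2,\dots,w_s\}$, so $Q\in\cC$ by Observation~\ref{obs:closure}.

Let $\varphi$ be a realization. For two tips in different runs, some $\varphi(w_j)$ is adjacent to the image of exactly one of them, so their images differ. If $p=2$, the two tips of a run are separated by their link. If $p=3$ and the run is $a,a',a''$, then $\varphi(a')$ is adjacent to $\varphi(a)$ and not to $\varphi(a'')$. Hence $\varphi(a)$ differs from both $\varphi(a')$ and $\varphi(a'')$, and the link separates these two.

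Finally, $\varphi(b_i)\neq\varphi(r)$ and $\varphi(a_i)\neq\varphi(a_{i+1})$, so the $4$-cycle $ra_ib_ia_{i+1}$ is sent to a $4$-cycle of $D$. Consecutive rays are thus sent into the same block, and every edge of $D$ lies in only one block.
\end{proof}

We iterate the fan in two ways, pasting either along vertices or along edges.

\begin{definition}\label{def:iterated}
Let $F_1=F_1'=Q$, and call this a fan of \emph{level}~$1$.

The pattern $F_{n+1}$ is obtained from $F_n$ as follows: for each fan of level $n$ and each of its tips $a$, add a new fan of level $n+1$ whose root is identified with $a$.

The pattern $F'_{n+1}$ is obtained from $F'_n$ in the same way, except that the first tip of the new fan is also identified with the root $r$ of the old one, so that the two fans share the ray $ra$.
\end{definition}

These patterns are connected, and belong to $\cC$ by Observation~\ref{obs:closure}. They are $p$-colourable, since the colours on each new fan can be permuted to agree with those of the vertex or edge along which it is pasted.

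\begin{lemma}\label{lem:iterated}
Let $D$ be a graph having no subgraph of minimum degree at least $d$.
\begin{enumerate}[label=(\roman*)]
\item If $D$ has at most $n$ vertices, then $F_n$ has no realization in $D$.
\item If every block of $D$ has at most $n$ vertices, then $F'_n$ has no realization in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a realization of either pattern. Let $S_0$ consist of the image of the root of the first fan. For $1\leq j\leq n$, let $S_j$ be $S_{j-1}$ together with the images of the tips of all fans of level $j$.

Every vertex of $S_{j-1}$ is the image of the root of a fan of level at most $j$. By Lemma~\ref{lem:fan}, it has at least $d$ neighbours in $S_j$. If $S_j=S_{j-1}$, this set would therefore induce a subgraph of minimum degree at least $d$. Hence the sets increase strictly and $|S_n|\geq n+1$, which proves (i).

In $F'_n$, each fan other than the first shares a ray with a fan of the previous level. By Lemma~\ref{lem:fan}, the rays of all the fans are then sent into a single block of $D$. This block contains $S_n$, which proves (ii).
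\end{proof}

\section{The poset of planar cores}\label{sec:poset}

\subsection{Incomparable pairs}\label{sec:pairs}

Let $H\in\cC$ be a connected non-bipartite core. We choose a frame $T$ of $H$ according to the following two cases.

\vspace{0.2cm}

\emph{Case 1: $s=1$ and $H$ is not $3$-colourable.} Some block of $H$ is not $3$-colourable, and by Theorem~\ref{thm:grotzsch} it contains a triangle $T$. This block is $2$-connected and has a vertex outside $T$, so $T$ is a frame.

\vspace{0.2cm}

\emph{Case 2: $s\geq2$, or $H$ is $3$-colourable.} Let $T$ consist of the ends of an edge lying on a cycle. The rest of the cycle shows that $T$ is a frame.

\vspace{0.2cm}

In both cases we take the patterns of Section~\ref{sec:fans} with $p=|T|$, and colour them properly with the vertices of $T$. By Lemma~\ref{lem:substitution}, the graphs $F_n*H$ and $F'_n*H$ are connected members of $\cC$ lying strictly below $H$.

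\begin{lemma}\label{lem:escape}
Let $D\in\cC$ be such that $H\nto D$.
\begin{enumerate}[label=(\roman*)]
\item If $D$ has at most $n$ vertices, then $F_n*H\nto D$.
\item If every block of $D$ has at most $n$ vertices, then $F'_n*H\nto D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:substitution}(ii) and~\ref{lem:iterated}, it suffices to show that every subgraph of $D$ has a vertex of degree less than $d=p\,2^s$. In Case~1 we have $d=6$, and Lemma~\ref{lem:degree}(i) applies. In Case~2 with $s\geq2$ we have $d=2^{s+1}$, and Lemma~\ref{lem:degree}(ii) applies. In Case~2 with $s=1$ we have $d=4$. Here $H\to K_3$ and $H\nto D$, so $D$ is triangle-free, and Lemma~\ref{lem:degree}(i) applies again.
\end{proof}

The graphs $F_n*H$ have blocks of bounded size, whereas $F'_n*H$ forces a large block. Playing one family against the other gives the following result.

\begin{proposition}\label{prop:pair}
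Let $H,D\in\cC$, where $H$ is connected and non-bipartite and $H\nto D$. Then there are two incomparable connected graphs in $\cC$, each of which lies strictly below $H$ and does not map to $D$.
\end{proposition}

\begin{proof}
We may assume that $H$ is a core. Let $m$ be the number of vertices of $Q*H$, which does not depend on the colouring of $Q$. The fans of $F_k$ are pasted at cut vertices, so for every $k$ the blocks of $F_k*H$ have at most $m$ vertices. Put
\[
Y'=F'_n*H\quad\text{with } n=\max\{m,|V(D)|\},
\]
and then
\[
Y=F_k*H\quad\text{with } k=\max\{|V(Y')|,|V(D)|\}.
\]
Both graphs are connected, belong to $\cC$ and lie strictly below $H$. In particular, $H$ maps to none of $D$, $Y$ and $Y'$, so Lemma~\ref{lem:escape} applies with each of these as target. Part~(i) gives $Y\nto D$ and $Y\nto Y'$, and part~(ii) gives $Y'\nto D$ and $Y'\nto Y$.
\end{proof}

\begin{observation}\label{obs:component}
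If $H$ is non-bipartite and $H\nto G$, then some non-bipartite component of $H$ does not map to $G$. Indeed, if $G$ has an edge then all bipartite components map to it, and otherwise no non-bipartite component does.
\end{observation}

Applying Proposition~\ref{prop:pair} to such a component extends the theorem of~\cite{Nas03} from odd cycles to all non-bipartite graphs of the class.

\begin{corollary}
For every non-bipartite $H\in\cC$, the class $\{G\in\cC: H\nto G\}$ has no maximum.
\end{corollary}

\subsection{Intervals}\label{sec:intervals}

Repeated use of Proposition~\ref{prop:pair} produces a copy of the infinite binary tree. Words are finite sequences over $\{0,1\}$, and every word is a prefix of itself.

\begin{lemma}\label{lem:tree}
Let $G,H_0\in\cC$, where $H_0$ is connected and non-bipartite and $H_0\nto G$. There are connected non-bipartite graphs $Y_\sigma\in\cC$, one for each word $\sigma$, with $Y_\emptyset=H_0$, such that
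\begin{enumerate}[label=(\roman*)]
\item no $Y_\sigma$ maps to $G$, and
\item $Y_\sigma\to Y_\tau$ if and only if $\tau$ is a prefix of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the words $\sigma$ one at a time, in order of length, defining $Y_{\sigma0}$ and $Y_{\sigma1}$ while maintaining (i) and (ii) for the graphs defined so far. Let $D$ be the sum of $G$, $K_2$ and all graphs $Y_\tau$ already defined for which $\tau$ is not a prefix of $\sigma$. Since $Y_\sigma$ is connected and non-bipartite, $Y_\sigma\nto D$. Let $Y_{\sigma0}$ and $Y_{\sigma1}$ be the incomparable graphs given by Proposition~\ref{prop:pair} for $Y_\sigma$ and $D$.

The new graphs map neither to $G$ nor to $K_2$, and they map to an earlier $Y_\tau$ exactly when $\tau$ is a prefix of $\sigma$. Suppose that an earlier $Y_\tau$ maps to $Y_{\sigma i}$. Then $Y_\tau\to Y_\sigma$, so $\sigma$ is a prefix of $\tau$. No proper extension of $\sigma$ was used before this step, so $\tau=\sigma$. This contradicts $Y_{\sigma i}<Y_\sigma$.
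\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\cC$ be the class of planar graphs, or the class of $K_t$-minor-free graphs for some $t\geq5$. Let $G<H$ be graphs in $\cC$, with $H$ not equivalent to $K_2$. Then every countable poset embeds in
\[
\{X\in\cC : G<X<H\}.
\]
In particular, $K_1<K_2$ is the only gap in $\cC$.
\end{theorem}

\begin{proof}
The graph $H$ is non-bipartite, so by Observation~\ref{obs:component} it has a non-bipartite component $H_0$ with $H_0\nto G$. Take the graphs $Y_\sigma$ of Lemma~\ref{lem:tree}.

Let $(\{x_1,x_2,\dots\},\preceq)$ be a finite or countably infinite poset. Let $B_n$ be the set of words of length $n$ whose $i$th letter is $1$ for every $i\leq n$ such that $x_n\preceq x_i$. Define
\[
A_n=\bigcup\{B_m : m\leq n,\ x_m\preceq x_n\}
\qquad\text{and}\qquad
X_n=G+\sum_{\sigma\in A_n}Y_\sigma .
\]
The set $A_n$ is finite and non-empty, and does not contain the empty word. Thus $X_n\in\cC$ and $G<X_n\to H$. The connected graph $H_0$ maps to no summand of $X_n$, so $X_n<H$.

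By Lemma~\ref{lem:tree}, we have $X_a\to X_b$ if and only if every word in $A_a$ has a prefix in $A_b$. It remains to see that this is equivalent to $x_a\preceq x_b$.

Suppose that $x_a\preceq x_b$, and let $\sigma\in A_a$, say $\sigma\in B_m$ with $x_m\preceq x_a$. Then $x_m\preceq x_b$. If $m\leq b$, then $\sigma\in A_b$. If $m>b$, then for every $i\leq b$ with $x_b\preceq x_i$ we have $x_m\preceq x_i$, so the $i$th letter of $\sigma$ is $1$. The prefix of $\sigma$ of length $b$ therefore lies in $B_b\subseteq A_b$.

Conversely, let $\sigma$ be the word of length $a$ whose $i$th letter is $1$ exactly when $x_a\preceq x_i$. It belongs to $B_a\subseteq A_a$. Suppose that it has a prefix in $A_b$, say in $B_m$ with $x_m\preceq x_b$. Every word of $B_m$ has $m$th letter $1$, so $x_a\preceq x_m\preceq x_b$.
\end{proof}

\paragraph{Planar graphs and plane maps.}
Theorem~\ref{thm:main} places every countable poset between the planar graphs $C_{2k+3}$ and $C_{2k+1}$, although the corresponding plane maps form a gap~\cite{GGV23}. The two facts are compatible because the homomorphism $F*H\to H$ lays arbitrarily many split copies of $H$ on top of each other. Each copy can be glued back through a face, but the superposition need not respect any embedding.

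\subsection{Maximal antichains}\label{sec:antichains}

An antichain of $\cC$ is \emph{maximal} if every graph in $\cC$ is comparable with one of its members. We first reduce the finite maximal antichains to single graphs.

\begin{proposition}\label{prop:extend}
No finite antichain of $\cC$ with at least two members is maximal.
\end{proposition}

\begin{proof}
Let $\cA$ be such an antichain; we may assume that its members are cores. None of them is bipartite, and hence neither is any of their components. Let $Z$ be the finite poset of all these components, taken up to isomorphism. For $A\in\cA$ put $\down A=\{C\in Z: C\to A\}$. This is a down-set of $Z$, and $A\to A'$ if and only if $\down A\subseteq\down A'$.

For each $C\in Z$, Proposition~\ref{prop:pair} gives a connected graph $C^-<C$ in $\cC$ that does not map to the sum of $K_1$ and all $C'\in Z$ with $C\nto C'$. Consequently, for $A\in\cA$, we have $C^-\to A$ if and only if $C\in\down A$.

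As $\cA$ has two incomparable members, $Z$ is contained in no $\down A$. Let $S$ be an inclusion-minimal down-set of $Z$ that is contained in no $\down A$, and put
\[
X=\sum_{C\in S}C^-.
\]
Then $X$ maps to no member of $\cA$. The set $S$ is non-empty and has at least two maximal elements $C_1,C_2$: if $C$ were the only one, then $S\subseteq\down A$ for any $A$ having $C$ as a component.

Suppose that $A\to X$ for some $A\in\cA$. Each element of $\down A$ is connected, so it maps to some $C^-$ and lies strictly below an element of $S$. Hence $\down A\subseteq S\setminus\{C_1,C_2\}$. By the minimality of $S$, there is $A'\in\cA$ with $S\setminus\{C_1\}\subseteq\down A'$. Then $\down A\subsetneq\down A'$, that is, $A<A'$, a contradiction. So $X$ is incomparable with every member of $\cA$.
\end{proof}

To deal with single graphs we use a local property of the graphs $F_n*H$. For a vertex $x$, let $N^\ell(x)$ be the set of endpoints of walks of length exactly $\ell$ starting at $x$. Call a graph \emph{$\ell$-flat} if each set $N^\ell(x)$ induces a bipartite subgraph. A graph that maps to an $\ell$-flat graph is $\ell$-flat. The cycle $C_{2j+1}$ is $\ell$-flat for all $\ell\leq2j-1$, since in a cycle $|N^\ell(x)|\leq\ell+1$.

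For odd $L\geq3$, let $W(\ell,L)$ be the planar graph consisting of a cycle of length $L$ (the \emph{rim}) and a further vertex (the \emph{hub}) joined to all rim vertices by internally disjoint paths of length $\ell$. Such wheels are the standard examples, usually attributed to DeVos, of planar graphs of large odd girth that do not map to a given odd cycle; see~\cite{CLWW24}.

\begin{lemma}\label{lem:wheel}
The graph $W(\ell,L)$ is not $\ell$-flat, and has odd girth at least $\min\{L,2\ell+1\}$. Every graph with fewer than $L$ vertices that maps to $W(\ell,L)$ also maps to $C_{2\ell+1}$.
\end{lemma}

\begin{proof}
The rim lies in $N^\ell(x)$, where $x$ is the hub. Any cycle other than the rim contains two of the paths from the hub and at least one rim edge. This proves the first two claims.

The image of a graph with fewer than $L$ vertices misses some rim vertex. After deleting that vertex, we can map the wheel to the cycle on $\mathbb{Z}_{2\ell+1}$. Send the hub to $0$, send the remaining rim vertices alternately to the adjacent vertices $\ell$ and $-\ell$, and send each path from the hub along $0,1,2,\dots$ or $0,-1,-2,\dots$ accordingly.
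\end{proof}

\begin{lemma}\label{lem:flat}
Put $H=K_4$ if $\ell=1$, and $H=C_{2\ell-1}$ if $\ell\geq2$. For every planar graph $A$ with $H\nto A$, there is an $\ell$-flat planar graph $X$ with $X\nto A$.
\end{lemma}

\begin{proof}
Take $\cC=\cP$ and $X=F_n*H$ with $n=|V(A)|$. By Lemma~\ref{lem:escape} we have $X\nto A$, and it remains to check that $X$ is $\ell$-flat.

\vspace{0.2cm}

\emph{Case 1: $\ell=1$.} Each dashed edge $xy$ is replaced by two adjacent inner vertices, both joined to $x$ and $y$. Since $x$ and $y$ are not adjacent in $X$, the neighbourhood of an inner vertex induces a path. The neighbourhood of a vertex $x$ of $F_n$ consists of its solid neighbours and one pair of inner vertices for each dashed edge at $x$. Each such pair forms a component of the neighbourhood. The solid neighbours induce a bipartite graph, because $F_n$ is $3$-colourable.

\vspace{0.2cm}

\emph{Case 2: $\ell=2$.} Here $H=K_3$ and $p=2$, so $X$ is the bipartite graph $F_n$ with each dashed edge subdivided once. Thus $X$ is triangle-free, and each of its odd cycles passes through an inner vertex $z$, which has degree $2$. If $z\in N^2(x)$, then one of the two neighbours of $z$ is adjacent to $x$. This neighbour is not in $N^2(x)$, as there are no triangles. Hence $z$ lies on no cycle inside $N^2(x)$.

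\vspace{0.2cm}

\emph{Case 3: $\ell\geq3$.} The graph $X$ maps to $C_{2\ell-1}$, which is $\ell$-flat because $\ell\leq2\ell-3$.
\end{proof}

\begin{theorem}\label{thm:antichains}
The finite maximal antichains in the homomorphism order of planar graphs are exactly $\{K_1\}$, $\{K_2\}$, $\{K_3\}$ and $\{K_4\}$.
\end{theorem}

\begin{proof}
The graphs $K_1$ and $K_2$ are comparable with all graphs. A planar graph either contains $K_3$ or, by Theorem~\ref{thm:grotzsch}, maps to it. Every planar graph maps to $K_4$ by the Four Colour Theorem~\cite{RSST97}.

By Proposition~\ref{prop:extend}, it remains to rule out a planar graph $A$ that is comparable with all planar graphs and equivalent to none of these four. Such a graph is non-bipartite and contains no $K_4$. If $A$ is not $3$-colourable, put $\ell=1$. Otherwise $A$ is triangle-free, and we let $2\ell+1\geq5$ be its odd girth. In both cases Lemma~\ref{lem:flat} gives an $\ell$-flat planar graph $X$ with $X\nto A$. Therefore $A\to X$, and $A$ is $\ell$-flat.

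Fix an odd integer $L>|V(A)|$. By Lemma~\ref{lem:wheel} we have $W(\ell,L)\nto A$. Hence $A\to W(\ell,L)$, and the same lemma gives $A\to C_{2\ell+1}$. For $\ell=1$ this is a contradiction.

For $\ell\geq2$ it follows that $A$ is $(2\ell-1)$-flat, so that $W(2\ell-1,L)\nto A$. The odd girth of this wheel is at least $\min\{L,4\ell-1\}$, which exceeds the odd girth $2\ell+1$ of $A$. Thus $A\nto W(2\ell-1,L)$ as well, and we have found a planar graph incomparable with $A$.
\end{proof}

\subsection{Other surfaces}\label{sec:surfaces}

Splitting a vertex through a face preserves the surface, but $F*H$ contains many split copies of $H$, and their genera can accumulate. On a surface of positive genus this is a real obstacle.

\begin{theorem}\label{thm:surfaces}
Let $\Sigma$ be a closed connected surface. The graphs embeddable in $\Sigma$ have no gap other than $K_1<K_2$ if and only if $\Sigma$ is the sphere.
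\end{theorem}

\begin{proof}
The sphere is covered by Theorem~\ref{thm:main}. For any other surface, let $\mathcal U$ be the class of graphs $X$ embeddable in $\Sigma$ with $K_5<X$. It contains $K_6$.

Each $X\in\mathcal U$ contains a copy of $K_5$ and a minimal subgraph that is not $5$-colourable, and the union of these two subgraphs again belongs to $\mathcal U$. Thomassen~\cite{Tho97} proved that only finitely many minimal non-$5$-colourable graphs embed in $\Sigma$. There are thus only finitely many such unions, up to isomorphism. Let $X_0$ be one that is minimal among them in the homomorphism order. Then $X_0$ is minimal in $\mathcal U$, and $K_5<X_0$ is a gap.
\end{proof}

Theorem~\ref{thm:main} covers the classes $\cM_t$ with $t\geq5$. Our method does not reach $t=4$, because the fan contains a subdivision of $K_4$. Many intervals of series-parallel graphs are known to be universal~\cite{NN05}, which suggests the following question:
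\begin{quote}
Is $K_1<K_2$ the only gap in the homomorphism order of $K_4$-minor-free graphs?
\end{quote}

\end{document}
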